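\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cK{\mathcal{K}}
\def\sA{\mathsf{A}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[The Stefan problem with white noise]{Continuity of the temperature in the Stefan problem with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the temperature $\Phi(x,u)$ in the equation $du=[(\Phi(x,u))_{xx}+f]\,dt+g\,dW$, driven by space-time white noise on an interval, is H\"older continuous for $t>0$ for all initial data in $H^{-1}$. The function $\Phi$ is nondecreasing and locally H\"older continuous in $u$, may be constant on any number of intervals, and need only be measurable in $x$. For the two-phase Stefan problem we find the exact order of the moduli of continuity in space and in time, and the spatial one has Gaussian tails uniformly in the latent heat.
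\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of solutions to
\begin{equation}\label{main}
du=\big[(\Phi(x,u))_{xx}+f\big]\,dt+g\,dW,\qquad 0<x<1,
\end{equation}
with $\Phi(x,u)=0$ at the end points. Here $W$ is space-time white noise, $f$ and $g$ are bounded predictable random fields, and $\Phi$ is nondecreasing in $u$. The main example is
\begin{equation}\label{stefan}
\Phi(u)=k_1\min(u,0)+k_2\max(u-\lambda,0),\qquad k_1,k_2,\lambda>0.
\end{equation}
Then \eqref{main} is the two-phase Stefan problem: $u$ is the enthalpy, $w=\Phi(u)$ is the temperature, and $\lambda$ is the latent heat.

Without noise, the continuity of the temperature is a classical theorem, see \cite{CE}, \cite{Di}. The problem with spatially colored noise was studied in \cite{BD}. In one space dimension the theory of monotone operators \cite{KR}, \cite{LR} solves \eqref{main} with white noise as well, and degenerate equations with this noise arise as scaling limits of lattice models \cite{BGN}. However, for \eqref{stefan} that theory only gives a square integrable temperature. As far as we know, it has been an open question whether this temperature is continuous, or even locally bounded. The difficulty is that the equation does not smooth at all while $u\in[0,\lambda]$, and the noise is not a function of $x$.

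Two earlier results are closest to ours. Otto and Weber \cite{OW} consider the stationary solution of a damped version of \eqref{main} on the line, with additive noise, assuming that $0<\delta\le\Phi'\le1$ and that $\Phi''$ is bounded. They obtain H\"older continuity with any exponent below $1/2$ in the parabolic metric, with stretched exponential moments. Their proof relies on the theory of linear uniformly parabolic equations. Dareiotis, Gerencs\'er, and Gess \cite{DGG} treat $\Phi(u)=|u|^{m-1}u$, $m>1$, and show that $|u|^{(m-1)/2}u\in L_2H^s$ for $s<1/2$, which stops short of continuity. For other types of noise, the regularity for porous medium equations is studied in \cite{Ge}, \cite{BGW}, \cite{TW}. Stefan problems with white noise also appear in \cite{ZS}, \cite{HK}, but there the model has a single front, near which the noise is damped.

We show that the continuity of $\Phi(x,u)$ requires neither a lower bound on the slope of $\Phi$ nor any regularity in $x$. If $\Phi$ is Lipschitz continuous in $u$, the temperature has L\'evy's modulus $(r\log(1/r))^{1/2}$ in $x$, just as for the stochastic heat equation. Our results do not include those of \cite{DGG}, where $g$ may grow with $u$, and they do not apply to the discontinuous $\Phi$ of \cite{BGN}.

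The proof has two parts. First we show that, with high probability, $w$ obeys the maximum principle up to a small error at all scales and over time intervals of any length. This comes from It\^o's formula for an exponential functional of the enthalpy contained in subintervals, in which the diffusion enters only through its sign. Then we examine the first time at which a concave modulus of continuity breaks down. This doubling of variables goes back to Kruzhkov \cite{Kr}, see also \cite{AC}, \cite{KNV}. Since we cannot differentiate at the point of contact, we use a minimax argument at an earlier time instead.

Section \ref{sec main} contains the statements. The approximate maximum principle is established for a lattice equation in Section \ref{sec aux}. Theorem \ref{th space} is proved in Section \ref{sec space}, and the other two theorems in Section \ref{sec time}.

As for notation, $N$ stands for nonrandom constants that depend only on the numbers $\theta,m,L$ introduced below, unless other arguments are shown. The letter $C$ stands for finite constants that may be random. Both may change from line to line. A dyadic number is one of the form $2^{-j}$, $j=0,1,\dots$.

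\section{Main results}\label{sec main}

Let $W$ be a white noise on $Q=(0,1)\times(0,1)$ relative to a filtration satisfying the usual conditions. Any other finite time interval is reduced to $(0,1)$ by rescaling. Set $e_k(x)=\sqrt2\sin(\pi kx)$, and let $H^{-1}$ be the dual of $H^1_0(0,1)$ with the norm
$$
\|v\|_{-1}^2=\sum_{k\ge1}k^{-2}(v,e_k)^2 .
$$

\begin{assumption}\label{as Phi}
The function $\Phi(x,v)$ is Borel on $(0,1)\times\bR$, nondecreasing in $v$, and $\Phi(x,0)=0$. There are constants $\theta\in(0,1]$, $m\ge\theta$, and $L,L'\ge1$ such that, whenever $a=\Phi(x,v)$ and $a'=\Phi(x,v')$,
\begin{equation}\label{holder}
|a-a'|\le L(1+|a|+|a'|)^{1-\theta/m}|v-v'|^\theta,
\end{equation}
\begin{equation}\label{coerc}
|v|^m\le L'(1+|a|).
\end{equation}
\end{assumption}

\begin{assumption}\label{as data}
The fields $f$ and $g$ are predictable, $|f|\le L$, and $|g|\le L$. The initial value $u_0\in H^{-1}$ is nonrandom.
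\end{assumption}

Taking $v'=0$ in \eqref{holder} gives $|\Phi(x,v)|\le N(1+|v|^m)$. Condition \eqref{coerc} is used only qualitatively: the constants $N$ do not depend on $L'$.

A solution of \eqref{main} is an adapted continuous $H^{-1}$-valued process $u$ such that $u\in L_{m+1}(Q)$ (a.s.) and, for every $\chi\in C^2[0,1]$ with $\chi(0)=\chi(1)=0$, almost surely for all $t\in[0,1]$,
\begin{multline}\label{weak}
(u(t),\chi)=(u_0,\chi)+\int_0^t\!\!\int_0^1\big[\Phi(x,u)\chi''+f\chi\big]\,dx\,ds\\
+\int_0^t\!\!\int_0^1 g\chi\,W(dx\,ds).
\end{multline}
A solution exists and is unique by \cite{KR} or \cite[Chapter 4]{LR}, applied with the spaces $L_{m+1}(0,1)\subset H^{-1}$.

Introduce
$$
\gamma=\frac{\theta}{1+\theta},\qquad \nu=1+\min(1,1/m),
$$
$$
\phi(r)=\Big(r\log\frac{30}{r}\Big)^{\gamma},\qquad
\psi(\tau)=\Big(\tau\log^2\frac{30}{\tau}\Big)^{\theta/(3+\theta)},
$$
with $\phi(0)=\psi(0)=0$. These functions increase on $[0,3]$ and $[0,1]$, respectively.

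\begin{theorem}\label{th space}
Under Assumptions \ref{as Phi} and \ref{as data}, let $u$ be the solution of \eqref{main}. Then, almost surely, $u(t)$ is a bounded function for every $t\in(0,1]$, and there is a continuous function $w$ on $(0,1]\times[0,1]$, vanishing for $x=0,1$, such that $w(t,\cdot)=\Phi(\cdot,u(t))$ (a.e.) for every $t\in(0,1]$. Moreover, the random variable
$$
\cK=\sup_{0<t\le1}\ \sup_{x\ne y}\frac{t\,|w(t,x)-w(t,y)|}{\phi(|x-y|)}
$$
satisfies
\begin{equation}\label{exp}
\bE\exp\Big(N^{-1}\big(\cK-N\|u_0\|_{-1}\big)_+^{\nu}\Big)\le N,
\qquad N=N(\theta,m,L).
\end{equation}
\end{theorem}

\begin{theorem}\label{th time}
Under the same assumptions, almost surely, for every $t_1\in(0,1)$ there is a finite $C$ such that
$$
|w(t,x)-w(s,x)|\le C\psi(|t-s|),\qquad s,t\in[t_1,1],\quad x\in[0,1].
$$
\end{theorem}

\begin{remark}
If $\theta=m=1$, then \eqref{holder} is the Lipschitz condition, $\nu=2$, and
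$$
\phi(r)=r^{1/2}\log^{1/2}(30/r),\qquad\psi(\tau)=\tau^{1/4}\log^{1/2}(30/\tau).
$$
This covers \eqref{stefan}, with $N$ independent of $\lambda$. In particular, the two phases $\{w>0\}$ and $\{w<0\}$ are open sets. It also covers any number of phase transitions, whose temperatures and latent heats may depend measurably on $x$. The powers $|v|^{m-1}v$, $m>0$, satisfy Assumption \ref{as Phi} with $\theta=\min(1,m)$.
\end{remark}

\begin{remark}
Only the boundedness and predictability of $f$ and $g$ are used. Hence both theorems apply to every solution of an equation with $f=b(t,x,u)$ and $g=\sigma(t,x,u)$, where $b$ and $\sigma$ are bounded Borel functions.
\end{remark}

The next result shows that these moduli cannot be improved, even in the logarithms. Let $\osc_x(r)$ and $\osc_t(\tau)$ be the moduli of continuity of $w$ on $[1/2,1]\times[0,1]$ with respect to $x$ and $t$.

\begin{theorem}\label{th sharp}
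Let $f=0$ and $g=1$.

{\rm(i)} For $\Phi$ given by \eqref{stefan} and $\theta=1$, almost surely
$$
\limsup_{r\downarrow0}\frac{\osc_x(r)}{\phi(r)}>0,\qquad
\limsup_{\tau\downarrow0}\frac{\osc_t(\tau)}{\psi(\tau)}>0 .
$$

{\rm(ii)} For $\Phi(v)=|v|^{\theta-1}v$, $\theta\in(0,1]$, the first of these relations holds almost surely.
\end{theorem}

\section{Auxiliary results for equations on a lattice}\label{sec aux}

Fix a dyadic $h=1/n\le1/2$. No constant below depends on $h$. Set
$$
\bL=h(\bZ+\tfrac12),\qquad I_x=(x-h/2,x+h/2),
$$
$$
\Delta v(x)=h^{-2}\big[v(x+h)-2v(x)+v(x-h)\big].
$$

The set $\{v:\Phi(x,v)=a\}$ is a nonempty compact interval, which we write as $[\beta_-(x,a),\beta_+(x,a)]$. Conditions \eqref{holder} and \eqref{coerc} say that, for $a>a'$,
\begin{equation}\label{capacity}
\beta_-(x,a)-\beta_+(x,a')\ge L^{-1/\theta}(1+|a|+|a'|)^{1/m-1/\theta}(a-a')^{1/\theta}
\end{equation}
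and that $|\beta_\pm(x,a)|^m\le L'(1+|a|)$. For $x\in\bL\cap(0,1)$, let $\beta^h_\pm(x,a)$ be the average of $\beta_\pm(\cdot,a)$ over $I_x$. Averaging preserves both inequalities, as well as the relations $\beta_\pm(x,a)=\beta_\mp(x,a\pm0)$. Therefore the intervals $[\beta^h_-(x,a),\beta^h_+(x,a)]$, $a\in\bR$, form a partition of $\bR$. We let $\Phi^h(x,\cdot)$ be equal to $a$ on such an interval. This function is nondecreasing, vanishes at zero, and satisfies \eqref{holder} and \eqref{coerc}. For the same $x$, put
$$
f^h(t,x)=\frac1h\int_{I_x}f(t,y)\,dy,\qquad
M(t,x)=\frac1h\int_0^t\!\!\int_{I_x}g\,W(dy\,ds).
$$

As in \cite{KK}, the absence of regularity assumptions in $x$ allows us to remove the boundary by reflection. We extend $f^h$ and $M$ to $\bL$ as odd $2$-periodic functions of $x$, and extend $\Phi^h$ by $2$-periodicity and the rule $\Phi^h(-x,v)=-\Phi^h(x,-v)$.

On the $n$-dimensional space of odd $2$-periodic functions on $\bL$ we use the scalar product $(v,v')_h=h\sum_{x\in\bL\cap(0,1)}v(x)v'(x)$. The operator $-\Delta$ has the eigenfunctions $e_1,\dots,e_n$ with eigenvalues
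$$
\alpha_{k,h}=4h^{-2}\sin^2(\pi kh/2)\ge4k^2 .
$$
Here $(e_k,e_k)_h=1$ for $k<n$, and $(e_n,e_n)_h=2$. Hence
\begin{equation}\label{norm}
\|v\|_h^2:=(v,(-\Delta)^{-1}v)_h\le\sum_{k\le n}k^{-2}(v,e_k)_h^2 .
\end{equation}
In this space we consider the equation
\begin{equation}\label{lattice}
du=(\Delta w+f^h)\,dt+dM,\quad w=\Phi^h(x,u),\quad u(0)=\sum_{k<n}(u_0,e_k)e_k .
\end{equation}
Put $\bar M(t)=\int_0^tf^h\,ds+M(t)$. Then $u-\bar M$ solves an ordinary differential equation whose right-hand side is continuous and dissipative in the norm $\|\cdot\|_h$. Thus \eqref{lattice} has a unique solution on $[0,1]$, and it is adapted and continuous. Until the end of the proof of Theorem \ref{th lattice}, $u$ and $w$ denote this solution, and their spatial arguments belong to $\bL$.

\begin{lemma}\label{lem energy}
Let $Z(t,x)=\int_0^tw(s,x)\,ds$. There is a random variable $R\ge0$ such that $\bP(R>K)\le Ne^{-K^2/N}$ for all $K>0$ and
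$$
|Z(t,x)-Z(t,y)|\le(3\|u_0\|_{-1}+R)|x-y|^{1/2}
$$
for $t\le1$ and $|x-y|\le1$. Also,
\begin{equation}\label{energy}
\bE\int_0^1(u,w)_h\,dt\le N(1+\|u_0\|_{-1}^2).
\end{equation}
\end{lemma}

\begin{proof}
For each $v$, the quadratic variation of $(M,v)_h$ grows at rate at most $L^2(v,v)_h$. By It\^o's formula and \eqref{norm},
$$
d\|u\|_h^2\le\big[-2(u,w)_h+N(1+\|u\|_h)\big]\,dt+dX,
$$
where $X$ is a local martingale with $d\langle X\rangle\le N\|u\|_h^2\,dt$. Since $(u,w)_h\ge0$ and $\|u(0)\|_h\le\|u_0\|_{-1}$, localization and Gronwall's inequality give \eqref{energy}.

It also follows that $(1+\|u\|_h^2)^{1/2}$ has drift at most $N$ and quadratic variation at most $N$. By the exponential martingale inequality, $\sup_t(\|u(t)\|_h-\|u_0\|_{-1})_+$ has Gaussian tails. The same computation applies to $\sup_t\|\bar M(t)\|_h$.

Finally, $\Delta Z=u-u(0)-\bar M$. Summation by parts over one period and the Cauchy--Schwarz inequality give
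$$
|Z(t,x)-Z(t,y)|^2\le2|x-y|\,\|\Delta Z(t)\|_h^2,
$$
and the first assertion follows.
\end{proof}

The next lemma is the probabilistic core of the paper. The only property of $\Phi^h$ that enters its estimate is monotonicity.

\begin{lemma}\label{lem barrier}
Let $J$ be a closed interval of length at most $2$ with end points in $\bL$. Let $P$ be a quadratic polynomial with $c:=-P''\ge2L$, and set $\bar u(x)=\beta^h_+(x,P(x))$, the largest solution of $\Phi^h(x,\bar u)=P(x)$. Let $\ell,b>0$ satisfy $c\ell b\ge6L^2$. Denote by $E(J,P,\ell,b)$ the event that there exist $0\le s\le t\le1$ and $x_0\in\bL$ such that

{\rm(a)} $w<P$ on $\{s\}\times J$ and on $[s,t]\times\partial J$;

{\rm(b)} $[x_0-\ell,x_0+\ell]$ lies in the interior of $J$, and $u(t,x)\ge\bar u(x)+b$ for $|x-x_0|\le\ell$.

Then
$$
\bP\big(E(J,P,\ell,b)\big)\le\frac{8c^2}{L^2\ell^2}\exp\Big(-\frac{c\ell b}{2L^2}\Big).
$$
\end{lemma}

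\begin{proof}
Let $z_0<\dots<z_{\bar n+1}$ be the lattice points of $J$. Put
$$
p_i=u(t,z_i)-\bar u(z_i),\qquad q_i=w(t,z_i)-P(z_i).
$$
Then $p_iq_i\ge0$, and $q_i<0$ implies $p_i<0$. For $1\le i\le j\le\bar n$, let
$$
S_{ij}=h\sum_{k=i}^jp_k,\qquad \ell_{ij}=(j-i+1)h,
$$
and let $S_{i,i-1}=0$. Since $\Delta P=-c$,
$$
dS_{ij}=\Big[\frac{q_{j+1}-q_j}{h}+\frac{q_{i-1}-q_i}{h}+h\sum_{k=i}^j\big(f^h(t,z_k)-c\big)\Big]dt+dM_{ij},
$$
where $M_{ij}=h\sum_{k=i}^jM(t,z_k)$. Each cell of $(0,1)$ contributes to this sum at most once with each sign. Hence $d\langle M_{ij}\rangle\le L^2\ell_{ij}\,dt$.

Let $F(y)=e^y-1-y-y^2/2$ for $y\ge0$ and $F(y)=0$ for $y<0$. This function is convex, nondecreasing, and of class $C^2$. Since $e^y\ge2y$, we have $F''\le2F'+1$. Define
$$
\kappa=\frac{c}{2L^2},\qquad Y_t=h^2\sum_{i\le j}F(\kappa S_{ij}),\qquad G_{ij}=F'(\kappa S_{ij}).
$$
We claim that the drift of $Y$ is at most $c^2/L^2$ whenever $q_0\le0$ and $q_{\bar n+1}\le0$. Summation by parts gives
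$$
\sum_{j=i}^{\bar n}G_{ij}(q_{j+1}-q_j)=G_{i\bar n}q_{\bar n+1}-\sum_{j=i}^{\bar n}(G_{ij}-G_{i,j-1})q_j,
$$
$$
\sum_{i=1}^{j}G_{ij}(q_{i-1}-q_i)=G_{1j}q_0-\sum_{i=1}^{j}(G_{ij}-G_{i+1,j})q_i .
$$
Both expressions are nonpositive, because $G_{ij}-G_{i,j-1}$ is zero or has the sign of $p_j$, and $G_{ij}-G_{i+1,j}$ is zero or has the sign of $p_i$. Since $f^h-c\le-c/2$, the rest of the drift of $F(\kappa S_{ij})$ is at most
$$
\ell_{ij}\Big[-\frac{c\kappa}{2}G_{ij}+\frac{L^2\kappa^2}{2}(2G_{ij}+1)\Big]=\frac{\ell_{ij}c^2}{8L^2}.
$$
As $\ell_{ij}\le2$ and $\bar nh\le2$, the claim follows.

Fix $\delta>0$. Put $\sigma_0=0$ and, for $k\ge1$,
$$
\tau_k=\inf\{t\ge\sigma_{k-1}:\max_{0\le i\le\bar n+1}q_i\le-\delta\},
$$
$$
\sigma_k=\inf\{t\ge\tau_k:\max(q_0,q_{\bar n+1})\ge0\}.
$$
By continuity, only finitely many of these times belong to $[0,1]$. Since $Y_{\tau_k}=0$, the process
$$
\bar Y_t=\sum_k\big(Y_{t\wedge\sigma_k}-Y_{t\wedge\tau_k}\big)
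$$
is nonnegative, starts at zero, and dominates $Y$ on each $[\tau_k,\sigma_k]$. By the claim, $\bar Y_t+(1-t)c^2/L^2$ is a nonnegative local supermartingale. Hence
\begin{equation}\label{maximal}
\bP\big(\sup_{t\le1}\bar Y_t\ge y\big)\le\frac{c^2}{L^2y},\qquad y>0.
\end{equation}

Suppose that (a) and (b) hold and that $\max_iq_i\le-\delta$ at time $s$. Then $[s,t]$ lies in one of the intervals $[\tau_k,\sigma_k]$, so that $\bar Y_t\ge Y_t$. Let $x_0=z_{i_0}$ and $\iota=\lfloor\ell/h\rfloor$. There are at least $(\iota+1)^2/4$ pairs $(i,j)$ for which both $i_0-i$ and $j-i_0$ lie in $[\iota/2,\iota]$. For each of them $S_{ij}\ge(\iota+1)hb\ge\ell b$. Since $F(y)\ge e^y/2$ for $y\ge3$, we obtain $Y_t\ge\ell^2e^{\kappa\ell b}/8$. It remains to apply \eqref{maximal} and let $\delta\downarrow0$.
\end{proof}

We now derive the approximate maximum principle. For $s\le t$, put
\begin{multline*}
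\Gamma_r(s,t,x_0)=\big(\{s\}\times\{x\in\bL:|x-x_0|\le r\}\big)\\
\cup\big([s,t]\times\{x\in\bL:r/2\le|x-x_0|\le r\}\big).
\end{multline*}
Since $\log(30/r)>2$ and $\gamma\le1/2$, on $(0,3]$ we have
\begin{equation}\label{phi}
\frac\gamma2\le\frac{r\phi'(r)}{\phi(r)}\le\gamma,\qquad\frac{r^2\phi''(r)}{\phi(r)}\le-\frac\gamma8 .
\end{equation}
In particular, $\phi(zr)\le z^{\gamma/2}\phi(r)$ for $z\le1$. Also, $r^{1/2}\le\phi(r)\le2$ for $r\le1$.

\begin{lemma}\label{lem max}
Let $\eps\in(0,1)$. There is $K_0=K_0(\eps,\theta,m,L)$ such that for each $K\ge K_0$ one can find an event $\Omega_K$ with
$$
\bP(\Omega_K^c)\le\exp(-K^{1+1/m}/K_0),
$$
on which the following holds. Let $\bar K\in[K,2K]$, $0\le s\le t\le1$, and suppose that
\begin{equation}\label{modulus}
|w(t,x)-w(t,y)|\le\bar K\phi(|x-y|)\quad\text{for}\quad|x-y|\le1 .
\end{equation}
Let $x_0\in\bL$, $r\in h\bZ\cap(0,1]$, and $d=\bar K\phi(r)$. Let $l$ be an affine function of $x$ with
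$$
l(x_0)=w(t,x_0)-\eps d,\qquad|l'|\le d/r .
$$
Then $w>l$ at some point of $\Gamma_r(s,t,x_0)$. The same is true with $-w$ in place of $w$.
\end{lemma}

\begin{proof}
The pair $(-u,-w)$ solves an equation of the same type, so it is enough to treat $w$. By periodicity we may take $x_0\in[0,2]$. In this proof $N$ may also depend on $\eps$, and $K$ is assumed to be large.

Suppose that $w\le l$ on $\Gamma_r(s,t,x_0)$ for some admissible choice of the parameters. We will show that one event from a fixed finite family occurs. Since $w$ is odd and $2$-periodic, \eqref{modulus} gives $|w(t,\cdot)|\le2K$. Choose a dyadic $\rho$ with $\rho\le r<2\rho$. Then $\rho\ge h$ and $K\rho\le d\le4K$.

There is an interval $J\ni x_0$ whose end points belong to the grid $h/2+\max(h,\rho/2)\bZ$ and lie at distances between $r/2$ and $r$ from $x_0$. Clearly, $J\subset[-1,3]$. Next, round the three coefficients of the polynomial
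$$
l(x)+\frac{\eps d}{2}-\frac{\eps d}{4r^2}(x-x_0)^2
$$
to multiples of $\rho$, and call the result $P$. Its coefficients are bounded by $20K\rho^{-2}$. The rounding changes the values on $[-1,3]$ by at most $13\rho$ and the second derivative by at most $2\rho$. Therefore, for large $K$,
$$
l+\frac{\eps d}{8}\le P\le l+\frac{5\eps d}{8}\quad\text{on }J,\qquad
c:=-P''\ge\frac{\eps d}{4r^2}\ge2L .
$$
In particular, condition (a) of Lemma \ref{lem barrier} holds.

Fix $\eps_1\in(0,1/4]$ with $2\eps_1^{\gamma/2}\le\eps/8$, and let $\ell=\eps_1\rho$. For $|x-x_0|\le\ell$, \eqref{modulus} yields
$$
w(t,x)-P(x)\ge\big(3\eps/8-\eps_1^{\gamma/2}-\eps_1\big)d\ge\eps d/4 .
$$
At these points $|w|+|P|\le NK$. By \eqref{capacity} for $\Phi^h$,
$$
u(t,x)-\bar u(x)\ge N^{-1}K^{1/m-1/\theta}d^{1/\theta}.
$$
We multiply this by $c\ge\eps d/(16\rho^2)$ and use that $d\ge K\phi(\rho)$ and $\gamma(1+1/\theta)=1$. It follows that condition (b) holds with
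$$
b=\frac{\eps_2K^{1+1/m}}{c\rho}\log\frac{30}{\rho},
$$
where $\eps_2=\eps_2(\eps,\theta,m,L)>0$.

Thus $E(J,P,\ell,b)$ occurs, and $\ell$ and $b$ are determined by $\rho$ and $P$. For a given $\rho$ there are at most $N\rho^{-2}$ possible intervals and $NK^3\rho^{-9}$ possible polynomials, and $c/\ell\le NK\rho^{-3}$. Put $\eps_3=\eps_1\eps_2/(2L^2)$. By Lemma \ref{lem barrier}, the union of all these events has probability at most
$$
NK^5\sum_{\rho\ \text{dyadic}}\rho^{-17}(\rho/30)^{\eps_3K^{1+1/m}} .
$$
For large $K$ this is less than $\frac12\exp(-\eps_3K^{1+1/m})$, which is what we need.
\end{proof}

\section{Proof of Theorem \ref{th space}}\label{sec space}

We need the strict concavity of $\phi$ in the following form.

\begin{lemma}\label{lem concave}
Let $r\in(0,1]$, $\hat\phi(z)=\phi(rz)/\phi(r)$, $\sigma=\hat\phi'(1)$, and $c_0=\gamma/144$. Then $0<\sigma\le1/2$, and there is $N_0=N_0(\theta)$ such that, for $|\xi|,|\eta|\le1$,
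$$
\hat\phi(|1+\xi-\eta|)\le1+\sigma(\xi-\eta)-c_0(\xi-\eta)^2+N_0\xi^2\eta^2 .
$$
\end{lemma}

\begin{proof}
The bounds on $\sigma$ are contained in \eqref{phi}. On $(0,3]$ we have $\hat\phi(z)\ge\min(z,1)\ge z^2/9$, so that $\hat\phi''\le-2c_0$ by \eqref{phi}. Taylor's formula settles the case $\xi-\eta\ge-1$.

Now let $\xi-\eta=-1-z$ with $z\in(0,1]$. The left-hand side is at most $z^{\gamma/2}$, and the first three terms on the right add up to at least $(1-z)/2-4c_0$. If $z\le z_*:=4^{-2/\gamma}$, the former quantity is at most $1/4$ and the latter is at least $1/4$. If $z>z_*$, then $|\xi|,|\eta|\ge z_*$, and we can take $N_0=2z_*^{-4}$.
\end{proof}

\begin{theorem}\label{th lattice}
For the solution of \eqref{lattice}, set
$$
\cK_h=\sup_{t\le1}\ \max_{0<|x-y|\le1}\frac{t\,|w(t,x)-w(t,y)|}{\phi(|x-y|)} .
$$
Then $\bP(\cK_h>K)\le Ne^{-K^\nu/N}$ for all $K\ge N\|u_0\|_{-1}$.
\end{theorem}

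\begin{proof}
Choose $\mu\in(0,1/4]$ and then $\eps\in(0,\mu]$, both depending only on $\theta$, so that
\begin{equation}\label{mu}
4\mu\le\frac{c_0}{8},\qquad\Big(\frac{4\mu}{c_0}\Big)^{1/2}\le\frac1{16},\qquad N_0\frac{4\mu}{c_0}\le\frac{c_0}{2},
\end{equation}
\begin{equation}\label{eps}
3\eps+3(8\eps/c_0)^{\gamma/4}<\mu .
\end{equation}
Take $K_0$ and $\Omega_K$ from Lemma \ref{lem max}. We may assume that $K\ge K_0$ and $K\ge48\|u_0\|_{-1}/\eps$. By Lemmas \ref{lem energy} and \ref{lem max}, it suffices to show that $\cK_h\le K$ on the event
$$
\{R\le\eps K/16\}\cap\bigcap_{j\ge0}\Omega_{2^jK}.
$$
From now on we argue at a fixed point of this event, and suppose that $\cK_h>K$.

\emph{Step 1. The first contact.} The maximum in the definition of $\cK_h$ is continuous in $t$ and vanishes at $t=0$. Let $t_0>0$ be the first time at which it equals $K$, and put $\bar K=K/t_0$. There are $x_0,y_0\in\bL$ with $r:=|x_0-y_0|\in(0,1]$ and
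$$
w(t_0,x_0)-w(t_0,y_0)=\bar K\phi(r)=:d .
$$
By periodicity and the monotonicity of $\phi$,
\begin{equation}\label{before}
|w(t,x)-w(t,y)|\le\frac Kt\,\phi(|x-y|)\quad\text{for}\quad0<t\le t_0,\ |x-y|\le3 .
\end{equation}
Let $\Xi=[-1,1]\cap(h/r)\bZ$ and $e=x_0-y_0$, and take $\sigma$ from Lemma \ref{lem concave}. For $\xi,\eta\in\Xi$, define
\begin{align*}
U(t,\xi)&=d^{-1}\big[w(t,x_0+\xi e)-w(t_0,x_0)\big]-\sigma\xi,\\
V(t,\eta)&=d^{-1}\big[w(t_0,y_0)-w(t,y_0+\eta e)\big]+\sigma\eta .
\end{align*}
Then $U(t_0,0)=V(t_0,0)=0$. Let $s\ge0$ be the smallest number such that
$$
|U(t,0)|\le\mu,\qquad|V(t,0)|\le\mu\qquad\text{for all }t\in[s,t_0].
$$

On $[s,t_0]$ we have $w(t,x_0)-w(t,y_0)\ge d/2$. Integrating in time and using Lemma \ref{lem energy}, we get
$$
(t_0-s)\frac d2\le2(3\|u_0\|_{-1}+R)r^{1/2}\le\frac{\eps K}{4}r^{1/2}\le\frac{\eps t_0d}{4}.
$$
Thus $s\ge(1-\eps/2)t_0>0$, and the minimality of $s$ implies that
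\begin{equation}\label{exit}
\max\big(|U(s,0)|,|V(s,0)|\big)=\mu .
\end{equation}
Moreover, $K/t\le(1+\eps)\bar K$ on $[s,t_0]$. Since $\hat\phi\le2$ on $[0,3]$, \eqref{before} and Lemma \ref{lem concave} show that, for $t\in[s,t_0]$,
\begin{equation}\label{sum}
U(t,\xi)+V(t,\eta)\le2\eps-c_0(\xi-\eta)^2+N_0\xi^2\eta^2 .
\end{equation}
Taking $\eta=0$ in \eqref{sum}, and using \eqref{before} once more, we find that
\begin{equation}\label{cap}
U(t,\xi)\le3\mu-c_0\xi^2,\qquad|U(t,\xi)-U(t,0)|\le3|\xi|^{\gamma/2}.
\end{equation}
The same two bounds hold for $V$.

\emph{Step 2. The maximum principle.} Let $|p|\le c_0/8$. By \eqref{cap} and \eqref{mu},
$$
U(t,\xi)\le3\mu-c_0/4\le p\xi-\eps\quad\text{for}\quad t\in[s,t_0],\ |\xi|\ge1/2 .
$$
The inequality $U\le p\xi-\eps$ can be written as $w\le l$, where $l$ is affine, $l(x_0)=w(t_0,x_0)-\eps d$, and $|l'|=|\sigma+p|d/r\le d/r$. By Lemma \ref{lem max} it must fail somewhere on $\Gamma_r(s,t_0,x_0)$, and hence at time $s$. Thus
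$$
\min_{|p|\le c_0/8}\ \max_{\xi\in\Xi}\big[U(s,\xi)-p\xi\big]\ge-\eps .
$$
Applying Lemma \ref{lem max} to $-w$ at $y_0$, we obtain the same inequality for $V$.

By von Neumann's minimax theorem, there are two probability measures on $\Xi$, one for $\xi$ and one for $\eta$, such that
\begin{equation}\label{minimax}
\sA U(s,\xi)\ge\frac{c_0}{8}|\sA\xi|-\eps,\qquad
\sA V(s,\eta)\ge\frac{c_0}{8}|\sA\eta|-\eps,
\end{equation}
where $\sA$ denotes the average with respect to their product.

\emph{Step 3. The two measures are concentrated near zero.} From \eqref{cap} and \eqref{minimax} we first get $\sA\xi^2\le4\mu/c_0$ and $\sA\eta^2\le4\mu/c_0$. Next we average \eqref{sum} at $t=s$ and use \eqref{minimax} again. This gives
$$
c_0(\sA\xi^2+\sA\eta^2)+\frac{c_0}{8}\big(|\sA\xi|+|\sA\eta|\big)
\le4\eps+2c_0\,\sA\xi\,\sA\eta+N_0\,\sA\xi^2\,\sA\eta^2 .
$$
By \eqref{mu}, the last two terms are at most $(c_0/8)|\sA\eta|$ and $(c_0/2)\sA\eta^2$, respectively. Therefore
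$$
\sA\xi^2+\sA\eta^2\le8\eps/c_0 .
$$
Now \eqref{minimax} and the second bound in \eqref{cap} show that both $U(s,0)$ and $V(s,0)$ are at least $-\eps-3(8\eps/c_0)^{\gamma/4}$. Their sum is at most $2\eps$ by \eqref{sum}. In view of \eqref{eps}, both are less than $\mu$ in absolute value. This contradicts \eqref{exit}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th space}}]
We return to the notation $u$ for the solution of \eqref{main}. The solution of \eqref{lattice} is now written as $(u^h,w^h)$ and is regarded as a pair of step functions, constant on the cells. Let $e_k^h$ be the step function equal to $e_k(x)$ on $I_x$, $x\in\bL$. For $k<n$,
\begin{multline}\label{weak h}
(u^h(t),e^h_k)=(u_0,e_k)+\int_0^t\big[-\alpha_{k,h}(w^h,e_k^h)+(f,e_k^h)\big]\,ds\\
+\int_0^t\!\!\int_0^1ge_k^h\,W(dx\,ds).
\end{multline}
Since $|e_k^h-e_k|\le Nkh$, the stochastic integrals converge almost surely, uniformly in $t$, as $h\to0$ along dyadic values.

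By Theorem \ref{th lattice} and \eqref{energy}, for a suitable $N$ the variables
$$
\Theta_h=\exp\Big(N^{-1}\big(\cK_h-N\|u_0\|_{-1}\big)_+^\nu\Big)+\frac{1}{1+\|u_0\|_{-1}^2}\int_Qu^hw^h\,dx\,dt
$$
satisfy $\bE\Theta_h\le N$. By Fatou's lemma, $\Theta=\liminf\Theta_h$ has the same property. Fix a sample point at which $\Theta<\infty$, the above convergence holds, $u\in L_{m+1}(Q)$, and \eqref{weak} holds for all $e_k$. Take a subsequence along which $\Theta_h\to\Theta$.

Along this subsequence $u^h$ is bounded in $L_{m+1}(Q)$, and $w^h$ is bounded in $L_{1+1/m}(Q)$. Since $\cK_h$ is bounded, $|w^h|\le C/t$, and by \eqref{coerc} the functions $u^h$ are uniformly bounded for $t$ away from zero. The right-hand sides of \eqref{weak h} are equicontinuous in $t$. Passing to a further subsequence, we obtain that $u^h(t)\to\tilde u(t)$ weakly in $L_2(0,1)$ for every $t>0$. The limit $\tilde u$ is weakly continuous on $(0,1]$, is bounded for $t$ away from zero, and belongs to $L_{m+1}(Q)$.

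Fix $t>0$. The bound on $\cK_h$ makes the sequence $w^h(t,\cdot)$ precompact in the uniform norm. Let $\tilde w$ be one of its limit points. It is continuous, and it vanishes at $0$ and $1$ by oddness and periodicity. For $\delta>0$ and small $h$ in the corresponding subsequence, on each cell $u^h(t)$ does not exceed the average of $\beta_+(x,\tilde w(x)+\delta)$. Hence $\tilde u(t,x)\le\beta_+(x,\tilde w(x)+\delta)$, that is,
$$
\Phi(x,\tilde u(t,x))\le\tilde w(x)+\delta\quad\text{(a.e.)}.
$$
A similar lower bound holds, so that $\tilde w=\Phi(\cdot,\tilde u(t))$ (a.e.). The limit point is therefore unique, and we call it $w(t,\cdot)$. The same argument, applied to $\tilde u(t_j)$ and $w(t_j,\cdot)$ with $t_j\to t$, shows that $w$ is continuous on $(0,1]\times[0,1]$. For this $w$, the exponential in \eqref{exp} is at most $\Theta$.

It remains to show that $\tilde u=u$. We use a version of Oleinik's uniqueness argument, see \cite[Chapter 5]{Va}. By uniform integrability we can pass to the limit in \eqref{weak h}, so $\tilde u$ satisfies \eqref{weak} with $\chi=e_k$. Put
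$$
y=u-\tilde u\in L_{m+1}(Q),\qquad z=\Phi(\cdot,u)-\Phi(\cdot,\tilde u)\in L_{1+1/m}(Q).
$$
Their sine coefficients satisfy $y_k(t)=-\pi^2k^2\int_0^tz_k\,ds$, whence $\int_0^1y_kz_k\,dt\le0$. If $T_\delta$ is the Dirichlet heat semigroup in $x$, then
$$
\int_Q(T_\delta y)z\,dx\,dt=\sum_ke^{-\delta\pi^2k^2}\int_0^1y_kz_k\,dt\le0 .
$$
Letting $\delta\downarrow0$, we get $\int_Qyz\,dx\,dt\le0$. But $yz\ge0$, and $z=0$ wherever $y=0$. Hence $z=0$ (a.e.), and then $y_k(t)=0$ for all $k$ and $t>0$.
\end{proof}

\section{Proof of Theorems \ref{th time} and \ref{th sharp}}\label{sec time}

For $\zeta\in C_0^\infty(0,1)$ and $[y,y+\rho]\subset[0,1]$, put
$$
\chi_{\rho,y}(x)=\zeta\Big(\frac{x-y}{\rho}\Big),\qquad
X_{\rho,y}(t)=\int_0^t\!\!\int_0^1g\chi_{\rho,y}\,W(dx\,ds).
$$
Since $\chi_{\rho,y}''$ has integral zero, any function of $t$ may be subtracted from $w$ when \eqref{weak} is applied to $\chi_{\rho,y}$.

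\begin{proof}[{\bf Proof of Theorem \ref{th time}}]
Fix $\zeta\ge0$ with integral one, and consider only dyadic $\rho$ and $y\in\rho\bZ$. We have $d\langle X_{\rho,y}\rangle\le N\rho\,dt$. Almost surely there is a $C$ such that, for all these $\rho,y$ and all $s<t$,
\begin{equation}\label{noise}
|X_{\rho,y}(t)-X_{\rho,y}(s)|\le C\Big(\rho\tau\log\frac{30}{\rho\tau}\Big)^{1/2},\qquad\tau=t-s .
\end{equation}
Indeed, let $\tau$ be dyadic. By the exponential martingale inequality, the oscillation of $X_{\rho,y}$ on $[i\tau,(i+2)\tau]\cap[0,1]$ exceeds the right-hand side, with a large $N$ in place of $C$, with probability at most $(\rho\tau)^2$. For given $\rho$ and $\tau$ there are $(\rho\tau)^{-1}$ pairs $(y,i)$, so the Borel--Cantelli lemma gives \eqref{noise}.

Now let $t_1\le s<t\le1$ and $d=|w(t,x)-w(s,x)|>0$. With $\tau=t-s$ and $\Lambda=\log(30/\tau)$, we must show that
\begin{equation}\label{goal}
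d^{1+3/\theta}\le C\tau\Lambda^2 .
\end{equation}
Shrinking $[s,t]$ if necessary, we may assume that on this interval $w(\cdot,x)$ stays between its values at the end points. Let $\rho$ be the largest dyadic number with $(1+\cK/t_1)\phi(\rho)\le d/4$. Since $d\le C$, we have
\begin{equation}\label{drho}
d^{1+1/\theta}\le C\rho\log(30/\rho).
\end{equation}
If $\rho\le\tau$, this already implies \eqref{goal}.

Let $\rho>\tau$, and choose $y$ with $x\in[y,y+\rho]$. On this interval $w(t,\cdot)-w(s,\cdot)$ has constant sign and absolute value at least $d/2$. By \eqref{holder}, $u(t)-u(s)$ has the same sign and absolute value at least $d^{1/\theta}/C$. Also, $|w-w(s,x)|\le2d$ on $[s,t]\times[y,y+\rho]$. The contribution of $f$ to \eqref{weak} is at most $L\rho\tau$, so \eqref{noise} yields
$$
\rho\,d^{1/\theta}\le C\tau d/\rho+C(\rho\tau\Lambda)^{1/2}.
$$
Hence either $\rho^2d^{1/\theta-1}\le C\tau$ or $\rho\,d^{2/\theta}\le C\tau\Lambda$. By \eqref{drho}, $\rho\ge d^{1+1/\theta}/(C\Lambda)$, and \eqref{goal} follows in both cases.
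\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th sharp}}]
This time fix $\zeta$ with $\int\zeta\,dx=0$ and $\int\zeta^2\,dx=1$. Fix $y\in[0,1)$, an interval $I\subset[1/2,1]$, and nonrandom numbers $\tau=\tau(\rho)\in(0,\rho]$, defined for small dyadic $\rho$.

The interval $I$ contains at least $|I|/(2\rho)$ disjoint intervals of length $\tau$. The increments of $X_{\rho,y}$ over them are independent Gaussian variables with variance $\rho\tau$. For small $\rho$, each exceeds $(\rho\tau\log(1/\rho))^{1/2}$ with probability at least $\rho^{2/3}$. By the Borel--Cantelli lemma and \eqref{weak}, almost surely for every small dyadic $\rho$ there is an interval $[s,s+\tau]\subset I$ such that
\begin{equation}\label{lower}
\Big(\rho\tau\log\frac1\rho\Big)^{1/2}\le\big|(u(s+\tau)-u(s),\chi_{\rho,y})\big|+N\frac\tau\rho\osc_x(\rho).
\end{equation}
We use this for countably many choices of $y$, $I$, and $\tau(\cdot)$ at once.

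(i) If $w$ vanished on $[1/2,1]\times[0,1]$, then $u$ would take values in $[0,\lambda]$, and \eqref{lower} with $\tau=\rho$ would give $\log(1/\rho)\le C$ for all small dyadic $\rho$. Hence $w$ has a constant nonzero sign on some rectangle $I\times[y,y']$ with rational vertices. There $u$ is an affine function of $w$. For rational $\delta\in(0,1]$, \eqref{lower} with $\tau=\delta\rho^2$ gives
$$
\Big(\delta\rho\log\frac1\rho\Big)^{1/2}\le C\min\big(\osc_x(\rho),\osc_t(\delta\rho^2)\big)+N\delta\osc_x(\rho)
$$
for small dyadic $\rho$. The choice $\delta=1$ proves the first relation. By Theorem \ref{th space}, $\osc_x(\rho)\le2\cK\phi(\rho)$. Thus for small $\delta$ the last term is at most half of the left-hand side, and the second relation follows.

(ii) Take $y=0$ and $\tau=\rho^2\phi(\rho)^{1/\theta-1}$, and write $\osc_x(\rho)=\delta_\rho\phi(\rho)$. Since $w(t,0)=0$, we have $|u|\le(\delta_\rho\phi(\rho))^{1/\theta}$ on $I\times[0,\rho]$. For small $\rho$, the left-hand side of \eqref{lower} is at least $\frac12\rho\phi(\rho)^{1/\theta}$, while the right-hand side is at most $N(\delta_\rho^{1/\theta}+\delta_\rho)\rho\phi(\rho)^{1/\theta}$. Therefore $\delta_\rho$ stays bounded away from zero.
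\end{proof}

\end{document}
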